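# Efficient Estimation in Linear Time for Linear Mixed Models with Arbitrarily Crossed Random Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

Large data sets in commerce, education and genetics call for linear mixed models whose random effects are crossed in an irregular pattern. Standard likelihood computations for these models take superlinear time. Known linear-time guarantees either give up statistical efficiency or need a special design, and the best accuracy attainable for the variance components at linear cost has remained open. We show that, for bounded variance ratios, linear time suffices to come arbitrarily close to full efficiency. For every $\varepsilon>0$, we estimate the fixed effects and all variance and covariance parameters with an efficiency loss of order $\varepsilon$, at a cost linear in the size of the data. The result allows any crossing pattern, any fixed number of factors and correlated random slopes. For a fixed interior parameter, its only information condition is one that is necessary for uniformly consistent estimation. The method uses an unconverged randomized solver as a proxy matrix in unbiased moment conditions. We also show that a substantially better dependence on the variance ratio would give a faster algorithm for general sparse linear systems.

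## 1 Introduction

Crossed random effects arise when observations are grouped in several unrelated ways, as when customers rate products or students are taught by several teachers. Such data can contain millions of observations, with very unequal group sizes. Their covariance matrix is not block diagonal, and the usual algorithms for generalized least squares (GLS) and restricted maximum likelihood (REML) cost $n^{3/2}$ or more for $n$ observations (Gao and Owen, 2020). It is natural to ask how much statistical accuracy must be given up to obtain a linear cost.

We consider factors $f=0,\dots,F$ and the linear mixed model (LMM)

$$
y_i=x_i^T\beta+\sum_{f=0}^F\sum_{\ell} z_{fi\ell}^T b_{f\ell},\qquad i=1,\dots,n. \tag{1.1}
$$

Here $\beta\in\mathbb R^p$, and $b_{f\ell}\in\mathbb R^{q_f}$ is the random effect of level $\ell$ of factor $f$. Factor $0$ is the error term, so $q_0=1$ and $z_{0i\ell}=1\{\ell=i\}$. The covariates are nonrandom. For each $(f,i)$, at most $d$ of the vectors $z_{fi\ell}$ are nonzero. Crossed and nested designs have $d=1$, while larger $d$ covers multiple membership and genetic marker matrices. The size of the design is of order $nd$.

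We assume that $b_{f\ell}=\Psi_f^{1/2}\omega_{f\ell}$, with $\Psi_f\succeq0$ and $\Psi_0=\sigma^2>0$. The coordinates of all the $\omega_{f\ell}$ are independent, with mean zero, variance one and fourth moment at most $\kappa$.

Let $\theta\in\mathbb R^k$ list the distinct entries of the $\Psi_f$, and let $[f]$ be the indices belonging to factor $f$. The covariance matrix of $y$ is linear in $\theta$:

$$
V(\theta)=\sum_{j=1}^k\theta_jG_j,\qquad V(\theta)_{ii'}=\sum_{f,\ell}z_{fi\ell}^T\Psi_f z_{fi'\ell}.
$$

Let $H_f$ be the matrix obtained by setting $\Psi_f=I$ and all other blocks to zero. The true values are $\beta^*$ and $\theta^*$, and $V=V(\theta^*)$. Constants $C$, including those in operation counts, depend only on $p$, $k$ and $\kappa$. We count exact arithmetic operations and random draws at unit cost.

For $R\succeq0$, with $+$ denoting the Moore–Penrose inverse, put

$$
\begin{gathered}
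P(R)=R-RX(X^TRX)^+X^TR,\\
J(R)_{jl}=\operatorname{tr}\{P(R)G_jP(R)G_l\},\qquad g(R)_j=y^TP(R)G_jP(R)y.
\end{gathered}
$$

Since $P(R)X=0$, every fixed $R$ gives the valid moment conditions

$$
E[X^TR(y-X\beta^*)]=0,\qquad E[g(R)-J(R)\theta^*]=0. \tag{1.2}
$$

For $W\succ0$, write $P_W,J_W,g_W$ for these objects at $R=W^{-1}$, and let $Q_W=X^TW^{-1}X$. We assume that $X$ has full column rank and that $J_V$ is nonsingular. The sample equations then have the solutions

$$
\beta_W=Q_W^{-1}X^TW^{-1}y,\qquad \theta_W=J_W^{-1}g_W .
$$

These are weighted least squares and the MINQUE of Rao (1971).

The pair $(\beta_V,\theta_V)$ is an oracle, because it uses the true covariance. Under normality its components are unbiased, with covariances $Q_V^{-1}$ and $2J_V^{-1}$. These are the Cramér–Rao bounds for $\beta$ and for translation-invariant estimation of $\theta$. Write $\|a\|_A^2=a^TAa$.

**Definition 1.1.** The *efficiency loss* of an estimator is

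$$
\mathcal L(\hat\beta,\hat\theta)=E\min\left\{1,\ \|\hat\beta-\beta_V\|_{Q_V}^2+\|\hat\theta-\theta_V\|_{J_V}^2\right\}.
$$

Thus $\mathcal L\to0$ means that the distance from the oracle is a vanishing fraction of a standard error. $\square$

Linear-time fitting has been studied extensively. Gao and Owen (2017, 2020) gave moment estimators for two crossed intercepts. Papaspiliopoulos, Roberts and Zanella (2020) analyzed a collapsed Gibbs sampler under balance conditions. Ghosh, Hastie and Owen (2022) proved that backfitting computes GLS in linear time for two factors, under a random design with nearly equal expected counts. They took the variance components from Gao and Owen, and noted that it is unknown whether those estimates are optimal, even subject to a linear cost.

Later work extends backfitting to random slopes (Ghandwani et al., 2023) and uses Krylov methods. Pandolfi, Papaspiliopoulos and Zanella (2024) obtain linear cost for conjugate gradients on typical random designs and report difficulties with nested structures. Kündig and Sigrist (2025) treat the full likelihood, with guarantees that depend on the spectrum of the design.

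General-purpose solvers also apply. Laplacian solvers handle two intercept factors (Spielman and Teng, 2014), and randomized coordinate descent handles bounded variance ratios (Leventhal and Lewis, 2010; Shalev-Shwartz and Zhang, 2013). When run to convergence they carry logarithmic factors, and they do not by themselves estimate $\theta$. To our knowledge, no published estimator of all the parameters is known to be efficient at linear, or nearly linear, cost on general designs.

Our starting point is the idea of Ghosh and Thoresen (2019), who built on Fan and Li (2012). To select fixed effects under endogeneity, they replace the unknown covariance in their moment conditions by a *proxy matrix*. Their condition (M1) asks only that the proxy be comparable with the truth from above and below. We use this freedom to save computation: a solver that is stopped early defines a proxy, and (1.2) holds for it exactly.

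Our contributions are as follows.

- We show that the linear-time estimator of Gao and Owen can be inefficient by a factor of order $\sqrt n$.
- We prove that a random proxy is nearly efficient if it satisfies one of the two spectral bounds surely and the other only *on average*. Such a proxy may be singular, and it can be applied in linear time.
- We obtain an efficiency loss of order $\varepsilon$ for all parameters, together with standard errors, in $O(nd\,\varepsilon^{-1}\log(1/\varepsilon))$ operations for bounded variance ratios. Hence the supremum of the efficiencies attainable in linear time is full efficiency.
- We show that, with three factors, the dependence on the variance ratio is tied to the complexity of general sparse linear systems.

Section 2 examines the existing estimator and the information needed for consistency. Section 3 develops random proxies, and Section 4 gives the full procedure and the main theorem. Section 5 concerns large variance ratios, and Section 6 concludes. Proofs are in the Appendix.

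## 2 Moment Estimators under Unbalanced Crossing

For two crossed intercepts, Gao and Owen (2017) equate the within-row, within-column and total sums of squares to their expectations. As with other analysis-of-variance estimators, the resulting weights can be poor for unbalanced data.

**Example 2.1.** Take a Gaussian model with a common mean and positive row, column and error variances $\sigma_A^2,\sigma_B^2,\sigma^2$. Let $L$ be even. The design consists of one complete $L\times L$ table and $L^2/4$ complete $2\times2$ tables, all on disjoint rows and columns. Thus $n=2L^2$.

The Gao–Owen estimate of $\sigma_B^2+\sigma^2$ is the within-row sum of squares divided by $n$ minus the number of rows. That sum contains the column sum of squares of the large table. This term is distributed as $(L\sigma_B^2+\sigma^2)\chi^2_{L-1}$ and is independent of the remaining terms. The variance of the estimate is therefore at least

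$$
2(L-1)L^2\sigma_B^4/n^2\asymp n^{-1/2}.
$$

Averaging the usual unbiased estimates over the small tables gives variance $O(1/n)$ for all three components. So the Gao–Owen estimator is not optimal, even at linear cost. $\square$

To measure the information in a design, let

$$
s_j(W)=(J_W^{-1})_{jj}^{1/2},\qquad s_{[f]}(W)=\max_{j\in[f]}s_j(W).
$$

Let $\delta$ be the smallest number such that

$$
\sum_{f=0}^F q_f\,s_{[f]}(V)\,H_f\preceq\delta V. \tag{2.1}
$$

Thus $\delta$ measures how much $V$ changes when its parameters move by one oracle standard error. It is also defined when some $\Psi_f$ is singular. If all blocks are positive definite, then

$$
\delta\le\max_f \frac{q_f\,s_{[f]}(V)}{\lambda_{\min}(\Psi_f)} . \tag{2.2}
$$

**Theorem 2.1 (A necessary condition for consistency).** *Consider a sequence of Gaussian models (1.1) with a fixed $\theta^*$ whose blocks are positive definite. If some translation-invariant estimator of $\theta$ is consistent uniformly over a neighborhood of $\theta^*$, then $\delta\to0$.*

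We shall need no further condition on the pattern of crossing.

## 3 Moment Estimation with a Random Proxy Matrix

### 3.1 The Moment Step

Let $R\succeq0$ be a random proxy for an inverse covariance matrix, and write $P=P(R)$. Given $R$, draw $u_1,\dots,u_m$ independently from $N(0,P)$. The *moment step* returns

$$
\begin{gathered}
\hat Q=X^TRX,\qquad \hat J_{jl}=\frac1m\sum_{h=1}^m u_h^TG_jPG_lu_h,\\
\hat\beta=\hat Q^+X^TRy,\qquad \hat\theta=\hat J^+g(R).
\end{gathered}\tag{3.1}
$$

The matrix $\hat J$ is a simulated version of the average information of Gilmour, Thompson and Cullis (1995). Simulated traces are standard in this setting; see Stein, Chen and Anitescu (2013) and Loh et al. (2015).

**Assumptions on the proxy matrix (M).** The pair $(R,(u_h))$ is independent of $y$. For some nonrandom $W\succeq V$ and some $\eta\ge1/m$:

- **(M1)** $0\preceq R\preceq W^{-1}$ surely;
- **(M2)** $E R\succeq(1-\eta)W^{-1}$.

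**Theorem 3.1 (An average bound suffices).** *Under (M), there is an event $\mathcal A$, determined by $R$ and the $u_h$, for which the following hold.*

*a) $\Pr(\mathcal A^c)\le C\eta$, and $\tfrac12J_W\preceq\hat J\preceq\tfrac32J_W$ on $\mathcal A$.*

*b) $E\big[1_{\mathcal A}\big(\|\hat\beta-\beta_W\|_{Q_W}^2+\|\hat\theta-\theta_W\|_{J_W}^2\big)\big]\le C\eta$.*

*c) $E\|\theta_W-\theta^*\|_{J_W}^2\le C$.*

*d) $E D_W\le C\eta$, where*

$$
D_W=\|Q_W^{-1/2}\hat QQ_W^{-1/2}-I\|_F^2+\|J_W^{-1/2}\hat JJ_W^{-1/2}-I\|_F^2 .
$$

### 3.2 Computational Aspects

Let $W\succ0$ be a model covariance matrix with blocks $\Phi_f\succeq0$. Draw indices $i_1,\dots,i_S$ independently, choosing $i$ with probability $W_{ii}/\operatorname{tr}W$. We use this one sequence in two routines, each starting from $w=0$.

**Solving sweep.** Given $v\in\mathbb R^n$, visit $i=i_S,\dots,i_1,i_1,\dots,i_S$ and set

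$$
w_i\leftarrow w_i+\{v_i-(Ww)_i\}/W_{ii}.
$$

**Sampling sweep.** Visit $i=i_1,\dots,i_S$ and, with a fresh $\zeta\sim N(0,1)$ each time, set

$$
w_i\leftarrow w_i-(Ww)_i/W_{ii}+\zeta/\sqrt{W_{ii}}.
$$

**Theorem 3.2 (An unconverged solver is a proxy).** *There is a matrix $R$, determined by $W$ and the indices, such that the solving sweep returns $Rv$ and the sampling sweep returns a draw from $N(0,R)$. It satisfies*

$$
0\preceq R\preceq W^{-1},\qquad ER\succeq\left(1-e^{-S\lambda_{\min}(W)/\operatorname{tr}W}\right)W^{-1}.
$$

*Each sweep takes $O((S+n)d)$ operations, and the moment step takes $O(m(S+n)d)$.*

The contraction rate is that of Leventhal and Lewis (2010). The correspondence between Gauss–Seidel iterations and Gibbs sampling is due to Goodman and Sokal (1989); see also Fox and Parker (2017). Wenger et al. (2022) use truncated solvers as approximate precision matrices to quantify uncertainty in Gaussian process prediction. We include the short proof because we need this exact combination.

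**Remark 3.1.** Suppose that $W$ has constant diagonal and $S=O(n)$. A positive fraction of the indices is then typically never drawn, so $R$ is singular and no two-sided spectral comparison holds. Requiring (M2) only in expectation is what removes the factor $\log n$ from the cost.

## 4 Efficient Estimation of All Parameters

### 4.1 Updating the Proxy

Theorem 3.1 gives efficiency when $W$ is close to $V$. We reach such a $W$ from a crude upper bound.

**Assumptions on the variances (B).** We know numbers $B$ and $\rho$ such that:

- **(B1)** $\Psi_f\preceq BI$ for every $f$;
- **(B2)** $W_0:=B\sum_fH_f$ satisfies $\operatorname{tr}W_0\le n\rho\sigma^2$.

We call $\rho$ the *variance ratio*. It is bounded whenever $B/\sigma^2$ and the average of $\sum_{f,\ell}\|z_{fi\ell}\|^2$ over $i$ are bounded. It does not depend on the sizes of the levels or on how they are linked. Put

$$
c_0=\lambda_{\max}(V^{-1}W_0),\qquad\text{so that}\qquad 1\le c_0\le n\rho .
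$$

Choose $\varepsilon\in(0,1/2]$ and an integer $T\ge1$. Set $m=\lceil1/\varepsilon\rceil$ and $S=\lceil3n\rho\log(1/\varepsilon)\rceil$. For $t=0,\dots,T$, do the following with fresh random numbers.

1. Run the moment step (3.1), with $R$ defined by sweeps of length $S$ on $W_t$. If $t=T$, return its output.
2. Put $h_f=\varepsilon^{-1}\max_{j\in[f]}(\hat J^{-1})_{jj}^{1/2}$. For each $j\in[f]$, draw $U_j$ uniformly on $[0,1]$ and round $\hat\theta_j$ to the nearest point of $h_f(U_j+\mathbb Z)$. Arrange the rounded values in a symmetric matrix $\check\Psi_f$.
3. Put $\Phi_f=\check\Psi_f+q_fh_fI$. Use $\Phi_f=BI$ instead if $\hat J$ is singular, if $q_fh_f>B$, or if $\Phi_f$ is not positive definite. Let $W_{t+1}$ be the model covariance with blocks $\Phi_f$.

With high probability, the rounding erases the dependence of the next proxy on $y$. This lets us reuse the data, which matters because a crossed design generally cannot be split into independent parts. The device is a randomized form of Le Cam's discretization, as used by Impagliazzo et al. (2022). Repeatedly shrinking an upper bound on a covariance matrix resembles the recursive preconditioning of Kamath et al. (2019).

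### 4.2 Oracle Efficiency

**Theorem 4.1 (Efficiency at linear cost).** *Consider any design in model (1.1), and assume (B). The procedure takes*

$$
O\big(T\rho\,nd\,\varepsilon^{-1}\log(1/\varepsilon)\big)
$$

*operations. If*

$$
3\delta\le\varepsilon^2\qquad\text{and}\qquad c_0(3\delta/\varepsilon)^T\le\varepsilon, \tag{4.1}
$$

*then its output satisfies*

$$
\mathcal L(\hat\beta,\hat\theta)\le CT\varepsilon,\qquad E\min\{1,D_V\}\le CT\varepsilon .
$$

**Corollary 4.1.** *Consider a sequence of designs with $p,k,\kappa,B,\rho$ fixed, in either of the following cases.*

*(i) The parameter $\theta^*$ is fixed with positive definite blocks, $\delta\to0$, and $T=1$.*

*(ii) The parameter $\theta^*$ is arbitrary subject to (B) and may depend on $n$, $\delta\le n^{-a}$ for some $a>0$, and $T>1/a$ is fixed.*

*Then the following hold.*

*a) For each fixed $\varepsilon$, the cost is $O(nd)$ and $\limsup\mathcal L\le CT\varepsilon$.*

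*b) For any sequence $\gamma_n\to\infty$, there is a choice $\varepsilon_n\to0$ with cost $O(nd\gamma_n)$ and $\mathcal L\to0$.*

*c) For this choice and Gaussian data,*

$$
\hat Q^{1/2}(\hat\beta-\beta^*)\xrightarrow{\mathcal D}N(0,I_p),\qquad (\hat J/2)^{1/2}(\hat\theta-\theta^*)\xrightarrow{\mathcal D}N(0,I_k).
$$

**Remark 4.1.** In case (i), the whole fit consists of two moment steps. By Theorem 2.1, the condition $\delta\to0$ cannot be weakened there. Case (ii) allows variance components that are tiny or zero. Like MINQUE, $\hat\theta$ is not constrained to the parameter space.

**Remark 4.2.** For a dense marker matrix whose rows have bounded average squared norm, $nd$ is the size of that matrix. Theorem 4.1 therefore also gives nearly efficient genetic variance components at a constant multiple of the cost of reading the markers, whatever their correlation.

## 5 What Happens When the Variance Ratio Is Unbounded?

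The cost in Theorem 4.1 is polynomial in $\rho$. One might hope for a polylogarithmic dependence. The next result, in the spirit of Kyng and Zhang (2017), identifies an obstacle.

Let $A$ have $N$ rows, at most three nonzero entries per row and no zero column. Let $v\neq0$ and $K\ge\max\{1,\|A\|_F\}$. The *sparse feasibility problem* is to distinguish two cases:

- **Feasible:** $Az=v$ for some $z$ with $\|z\|\le K$.
- **Infeasible:** $\|Az-v\|\ge1/K$ for every $z$.

Longer sparse equations can be split into this form by introducing partial sums. We know of no algorithm that solves this problem in time $O(N^{2-c})$, with $c>0$, for all polynomially bounded $K$.

**Theorem 5.1 (Reduction from sparse linear systems).** *Consider Gaussian models (1.1) with $p=d=1$, $F=3$, all $q_f=1$ and known $\theta^*$. Suppose an algorithm runs in time $\tau(n,\rho)$, with $\tau$ nondecreasing, and satisfies*

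$$
\Pr\big(\|\hat\beta-\beta^*\|_{Q_V}\le10\big)\ge0.9
$$

*in every such model. Then sparse feasibility can be decided, with error probability at most $1/3$, in time $O\big(N+\tau(7N,\,4\cdot10^6K^8)\big)$.*

Thus a running time of $n^{2-c}\operatorname{polylog}\rho$ would be an advance for general sparse systems, even if the estimator were efficient only up to a constant factor.

## 6 Conclusions

For bounded variance ratios, the pattern of crossing creates no conflict between linear cost and near-optimal estimation. Moment conditions stay valid under an inaccurate proxy, and their efficiency depends only on its average accuracy.

The results have several limits. A vanishing loss needs a cost factor that diverges, although arbitrarily slowly, and we do not know whether this can be avoided. For non-Gaussian data we match the same oracle, but that oracle need not be optimal and $2\hat J^{-1}$ need not estimate its covariance. We have not treated the prediction of individual random effects or a growing number of parameters. The constants are not optimized, and we report no numerical study.

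## Appendix A: Proofs

We use three elementary facts.

**(R1)** We have $v^TP(R)v=\min_\gamma(v-X\gamma)^TR(v-X\gamma)$. Hence $P(R)$ is positive semidefinite, monotone in $R$ and homogeneous. If $P\succeq P'\succeq0$ and $A$ is symmetric, then

$$
\operatorname{tr}(PAPA)\ge\operatorname{tr}(P'APA)\ge\operatorname{tr}(P'AP'A).
$$

Consequently $W\preceq cV$ implies $J_W\succeq c^{-2}J_V$ and $s_j(W)\le c\,s_j(V)$. In particular, every $J_W$ is nonsingular.

**(R2)** We can write $y-X\beta^*=\Lambda\omega$ with $\Lambda\Lambda^T=V$. For symmetric $A$,

$$
\operatorname{Var}(\omega^TA\omega)=2\|A\|_F^2+\sum_i(E\omega_i^4-3)A_{ii}^2\le C\|A\|_F^2 .
$$

For a standard normal vector $\zeta$ and any square $A$, we have $\operatorname{Var}(\zeta^TA\zeta)\le2\|A\|_F^2$.

**(R3)** By the Cauchy–Schwarz inequality, $|a_j|\le s_j(W)\|a\|_{J_W}$ for all $a\in\mathbb R^k$.

### A.1 Proof of Theorem 2.1

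Let $s=\max_js_j(V)$ be attained at $j_0$, and let $a$ be column $j_0$ of $J_V^{-1}$ divided by $s$. Then $\|a\|_{J_V}=1$ and $a_{j_0}=s$. By (R3), $|a_j|\le s$ for all $j$.

Put $\theta'=\theta^*+ta$ with $t=c\min\{1,1/s\}$. For a sufficiently small constant $c\le1/2$, this point is a valid parameter in the given neighborhood.

A translation-invariant estimator depends only on $O^Ty$, where the columns of $O$ form an orthonormal basis of the orthogonal complement of the columns of $X$. Since $P_V=O(O^TVO)^{-1}O^T$, these contrasts can be whitened to have covariance $I$ under $\theta^*$ and $I+A$ under $\theta'$, with $\|A\|_F=t\le1/2$.

As $x-\log(1+x)\le x^2$ for $|x|\le1/2$, the Kullback–Leibler divergence is at most $1/8$. The total variation distance is therefore at most $1/4$. The two parameters differ by $c\min\{s,1\}$ in coordinate $j_0$, so uniform consistency forces $s\to0$. Now (2.2) gives $\delta\to0$. $\square$

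### A.2 Proof of Theorem 3.1

Multiply $y$ and $X$ by $W^{-1/2}$ and the $u_h$ by $W^{1/2}$. Replace $G_j$ by $W^{-1/2}G_jW^{-1/2}$ and $R$ by $W^{1/2}RW^{1/2}$. This leaves (3.1) unchanged, so we may assume $W=I$ and $V\preceq I$.

After linear changes of parameters, we may also assume $X^TX=I_p$ and $J_W=I_k$. These changes commute with (3.1) whenever $\hat Q$ and $\hat J$ are invertible, which will be the case on $\mathcal A$. Put

$$
\Pi=I-XX^T,\qquad A_j=\Pi G_j\Pi,\qquad \Delta=I-R,\qquad \xi=y-X\beta^* .
$$

The $A_j$ are orthonormal in the Frobenius inner product. By (M), $0\preceq\Delta\preceq I$ and $E\Delta\preceq\eta I$.

**Step 1: The fixed effects.** Let $\mathcal A_1=\{X^T\Delta X\preceq I/2\}$. Since $E\operatorname{tr}(X^T\Delta X)\le p\eta$, we have $\Pr(\mathcal A_1^c)\le2p\eta$. Also

$$
E\|\hat Q-I\|_F^2\le E\operatorname{tr}(X^T\Delta X)\le p\eta .
$$

On $\mathcal A_1$ we have $\hat Q^{-1}\preceq2I$ and

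$$
\hat\beta-\beta_W=\hat Q^{-1}X^TR\,\Pi\xi=-\hat Q^{-1}X^T\Delta\Pi\xi .
$$

Using independence, $V\preceq I$ and $\Delta^2\preceq\Delta$, we obtain

$$
E\big[1_{\mathcal A_1}\|\hat\beta-\beta_W\|^2\big]\le4E\operatorname{tr}(X^T\Delta^2X)\le4p\eta .
$$

**Step 2: The projected proxy.** By (R1), $0\preceq P\preceq\Pi$, so $P=\Pi P\Pi$. Let $D=\Pi-P$. On $\mathcal A_1$,

$$
D=\Pi\Delta\Pi+\Pi\Delta X\hat Q^{-1}X^T\Delta\Pi\preceq3\,\Pi\Delta\Pi .
$$

Everywhere we have $0\preceq D\preceq\Pi$. Hence $ED\preceq(3+2p)\eta\,\Pi$.

Put $N_j=PA_jP-A_j=-DA_jP-A_jD$. Then

$$
E\|N_j\|_F^2\le4E\|DA_j\|_F^2\le4E\operatorname{tr}(DA_j^2)\le C\eta . \tag{A.1}
$$

Write $J=J(R)$. Since $(J-I)_{jl}=\operatorname{tr}(N_jA_l)$, it follows that $E\|J-I\|_F^2\le C\eta$.

**Step 3: The simulated information.** Represent $u_h$ as $P^{1/2}\zeta_h$, with $\zeta_h$ standard normal. Then

$$
\hat J_{jl}=\frac1m\sum_h\zeta_h^TP^{1/2}A_jPA_lP^{1/2}\zeta_h .
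$$

Given $R$, this has mean $J_{jl}$ and, by (R2), variance at most $2/m$.

The entry $(\hat J\theta^*)_j$ has the same form, with $A_l$ replaced by $\sum_l\theta_l^*A_l=\Pi V\Pi$. This matrix has operator norm at most one, so that entry also has conditional variance at most $2/m$. As $1/m\le\eta$,

$$
E\|\hat J-I\|_F^2\le C\eta,\qquad E\|(\hat J-J)\theta^*\|^2\le2k\eta . \tag{A.2}
$$

Together with Step 1, this proves (d). Markov's inequality proves (a) for

$$
\mathcal A=\mathcal A_1\cap\{\|\hat J-I\|_F\le1/2\}.
$$

**Step 4: The variance parameters.** Let $e=g(R)-J\theta^*$ and $e_W=\theta_W-\theta^*$. Their entries are the centered quadratic forms in $\xi$ with matrices $PA_jP$ and $A_j$, respectively.

Since $\|\Lambda\|_{\rm op}\le1$, fact (R2) gives $\operatorname{Cov}(e_W)\preceq CI$, which proves (c). With (A.1), it also gives $E\|e-e_W\|^2\le C\eta$. On $\mathcal A$,

$$
\hat J(\hat\theta-\theta_W)=(e-e_W)-(\hat J-J)\theta^*-(\hat J-I)e_W .
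$$

The first two terms have mean square at most $C\eta$. So does the third, by (A.2) and the independence of $\hat J$ and $e_W$. Finally, $\|\hat J^{-1}\|_{\rm op}\le2$ on $\mathcal A$. Together with Step 1, this proves (b). $\square$

### A.3 Proof of Theorem 3.2

Let $r_i$ be column $i$ of $W^{1/2}$ divided by $\sqrt{W_{ii}}$, which is a unit vector. Define

$$
\Gamma_s=I-r_{i_s}r_{i_s}^T,\qquad \Gamma=\Gamma_S\cdots\Gamma_1,\qquad R=W^{-1/2}(I-\Gamma\Gamma^T)W^{-1/2}.
$$

Each $\Gamma_s$ is an orthogonal projection. Hence $0\preceq R\preceq W^{-1}$.

A solving update at $i_s$ multiplies $W^{1/2}w-W^{-1/2}v$ by $\Gamma_s$. The complete sweep multiplies it by $\Gamma\Gamma^T$, and therefore returns $w=Rv$.

A sampling update sends $W^{1/2}w$ to $\Gamma_sW^{1/2}w+\zeta r_{i_s}$. Given the indices, its covariance $\Sigma_s$ satisfies

$$
I-\Sigma_s=\Gamma_s(I-\Sigma_{s-1})\Gamma_s,\qquad \Sigma_0=0 .
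$$

Thus $\Sigma_S=I-\Gamma\Gamma^T$, and the output is $N(0,R)$.

Put $\lambda=\lambda_{\min}(W)/\operatorname{tr}W$. Then $E\Gamma_s=I-W/\operatorname{tr}W\preceq(1-\lambda)I$. Independence and induction on $S$ give $E\,\Gamma\Gamma^T\preceq(1-\lambda)^SI$, which proves the bound on $ER$.

For the cost, maintain the sums $t_{f\ell}=\sum_iz_{fi\ell}w_i$. Then

$$
(Ww)_i=\sum_{f,\ell}z_{fi\ell}^T\Phi_ft_{f\ell},
$$

so an update takes $O(d)$ operations. Computing the diagonal of $W$ and an alias table for drawing indices takes $O(nd)$. A product with any $G_j$ has the same cost.

Once $RX$ has been computed, applying $P$ takes one solving sweep and $O(n)$ further operations. If $w\sim N(0,R)$, then $w-RX\hat Q^+X^Tw\sim N(0,P)$. So (3.1) takes $O(m)$ sweeps and $O(mnd)$ further operations. $\square$

### A.4 Proof of Theorem 4.1

The cost follows from Theorem 3.2, since $\rho\ge1$.

Define an auxiliary procedure that uses the same random numbers but rounds $\theta_j^*$ instead of $\hat\theta_j$. Because $\hat J$ does not involve $y$, the auxiliary proxies $W_t^\circ$ are functions of the random numbers alone. Let $\mathcal F_t$ be generated by the random numbers used before round $t$. Below, $\hat\theta$, $\hat J$ and $h_f$ refer to the moment step on $W_t^\circ$, applied to the actual data.

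**Step 1: The auxiliary proxies dominate the truth.** Rounding changes $\Psi_f$ by at most $q_fh_f/2$ in operator norm. Hence $\check\Psi_f+q_fh_fI$ is positive definite and lies between $\Psi_f$ and $\Psi_f+\frac32q_fh_fI$. Taking the replacement rule into account, we always have $\Psi_f\preceq\Phi_f\preceq3BI$. When $\hat J$ is nonsingular, we also have

$$
\Phi_f\preceq\Psi_f+\tfrac32q_fh_fI . \tag{A.3}
$$

Indeed, a replacement then occurs only if $B<q_fh_f$.

It follows that $W_t^\circ\succeq V\succeq\sigma^2I$ and $\operatorname{tr}W_t^\circ\le3n\rho\sigma^2$. By Theorem 3.2, Assumptions (M) hold conditionally on $\mathcal F_t$, with $W=W_t^\circ$ and $\eta=\varepsilon$. Let $\mathcal A_t$ be the event from Theorem 3.1. Then $\Pr(\mathcal A_t^c)\le C\varepsilon$, and on $\mathcal A_t$,

$$
\sqrt{2/3}\;s_{[f]}(W_t^\circ)\le\varepsilon h_f\le\sqrt2\;s_{[f]}(W_t^\circ). \tag{A.4}
$$

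**Step 2: The two procedures agree.** A uniformly shifted grid of mesh $h$ rounds two numbers differently with probability at most their distance divided by $h$. On $\mathcal A_t$, facts (R3) and (A.4) give

$$
|\hat\theta_j-\theta_j^*|/h_f\le2\varepsilon\,\|\hat\theta-\theta^*\|_{J_{W_t^\circ}},\qquad j\in[f].
$$

By Theorem 3.1(b,c), the right side multiplied by $1_{\mathcal A_t}$ has expectation at most $C\varepsilon$. Sum over $j$ and $t<T$. Outside an event of probability $CT\varepsilon$, all the $\mathcal A_t$ with $t<T$ occur and all rounded values agree. On the remaining event, induction on $t$ shows that the two procedures have the same proxies and the same output.

**Step 3: The proxies contract.** Let $c_t=\lambda_{\max}(V^{-1}W_t^\circ)$. On $\mathcal A_t$, combine (A.3), (A.4), (R1) and (2.1) to obtain

$$
W_{t+1}^\circ\preceq V+\frac{3c_t}{\varepsilon}\sum_fq_f\,s_{[f]}(V)H_f\preceq\Big(1+\frac{3\delta}{\varepsilon}c_t\Big)V .
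$$

Put $\mu=3\delta/\varepsilon$. By (4.1), $\mu\le\varepsilon\le1/2$ and $\mu^Tc_0\le\varepsilon$. So on the $\mathcal F_T$-measurable event $\bigcap_{t<T}\mathcal A_t$,

$$
c_T\le(1-\mu)^{-1}+\mu^Tc_0\le1+3\varepsilon .
$$

**Step 4: The last round.** On that event, the final auxiliary proxy satisfies

$$
R\preceq(W_T^\circ)^{-1}\preceq V^{-1},\qquad E[R\mid\mathcal F_T]\succeq\frac{1-\varepsilon}{1+3\varepsilon}V^{-1}\succeq(1-4\varepsilon)V^{-1}.
$$

Thus (M) holds conditionally with $W=V$ and $\eta=4\varepsilon$. Theorem 3.1(a,b,d) bounds both truncated errors by $C\varepsilon$ in conditional mean. The exceptional events of Step 2 add at most $CT\varepsilon$. $\square$

### A.5 Proof of Corollary 4.1

In case (i), $c_0\le B/\min_f\lambda_{\min}(\Psi_f)$ is bounded. In case (ii), $c_0\delta^T\le\rho n^{1-aT}$. In both cases $\delta\to0$ and $c_0\delta^T\to0$. Hence (4.1) holds eventually for each fixed $\varepsilon$, and also for any $\varepsilon_n\to0$ that decreases slowly enough. This proves (a) and (b).

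For (c), note that $Q_V^{1/2}(\beta_V-\beta^*)$ is exactly standard normal. Now take $a$ with $\|a\|_{J_V}=1$, and put $A=P_V^{1/2}V(a)P_V^{1/2}$. Since $P_V^{1/2}VP_V^{1/2}$ is the projection onto the range of $P_V$, the variable $a^TJ_V(\theta_V-\theta^*)$ is distributed as $\zeta^TA\zeta-\operatorname{tr}A$. Here $\|A\|_F=1$.

By (R3) and (2.1), $\pm V(a)\preceq\delta V$, so $\|A\|_{\rm op}\le\delta\to0$. Lyapunov's theorem gives the limit $N(0,2)$. The Cramér–Wold device then yields

$$
(J_V/2)^{1/2}(\theta_V-\theta^*)\xrightarrow{\mathcal D}N(0,I_k).
$$

Since $\mathcal L\to0$, we may replace the oracle by our estimator in both limits. Since $D_V\to0$ in probability, $\hat Q^{1/2}Q_V^{-1/2}$ and $\hat J^{1/2}J_V^{-1/2}$ differ from nonrandom-limit isometries only negligibly, and it remains to check that they tend to the identity.

Let $\hat M$ and $M$ denote either pair, with $(1-r)M\preceq\hat M\preceq(1+r)M$ and $r\to0$ in probability. The matrix $Y=\hat M^{1/2}M^{-1/2}$ has singular values in $[\sqrt{1-r},\sqrt{1+r}]$. It is similar to the positive definite matrix $M^{-1/4}\hat M^{1/2}M^{-1/4}$, so its eigenvalues are positive. They lie in the same interval, because their moduli lie between the extreme singular values. In dimension $l\in\{p,k\}$,

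$$
\|Y-I\|_F^2=\|Y\|_F^2-2\operatorname{tr}Y+l\le l\big(2+r-2\sqrt{1-r}\big)\to0 .
$$

Slutsky's theorem completes the proof. $\square$

### A.6 Proof of Theorem 5.1

Write $A=A_1+A_2+A_3$, where each $A_f$ has at most one nonzero entry per row and its entries are taken from those of $A$. Define

$$
Z=\begin{pmatrix}A_1&A_2&A_3\\ I&-I&0\\ I&0&-I\end{pmatrix},\qquad X=\begin{pmatrix}v\\0\\0\end{pmatrix}.
$$

The three column blocks define three factors with $d=1$. As $A$ has at most $3N$ columns, $n\le7N$.

Take $\sigma^2=1$ and $\Psi_1=\Psi_2=\Psi_3=B=10^6K^6$. Since $\|Z\|_F^2\le K^2+2n$, Assumptions (B) hold with $\rho=4\cdot10^6K^8$. Moreover $V=I+BZZ^T$, so

$$
Q_V=\min_a\big\{\|X-Za\|^2+\|a\|^2/B\big\}.
$$

In the feasible case, the choice $a=(z,z,z)$ gives $Q_V\le3K^2/B$. In the infeasible case, every $a=(z_1,z_2,z_3)$ satisfies

$$
1/K\le\|Az_1-v\|\le(1+2K)\|X-Za\| ,
$$

and hence $Q_V\ge1/(9K^4)$.

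Choose $\beta^*$ uniformly from $\{0,90K^2\}$ and simulate $y$, which takes $O(N)$ operations. Run the algorithm and round its answer to the nearer of these two values.

In the infeasible case, $|\hat\beta-\beta^*|\le30K^2$ with probability at least $0.9$, and the rounded answer is then correct. In the feasible case, Pinsker's inequality bounds the total variation distance between the two laws of $y$ by $45K^2\sqrt{Q_V}<0.08$. The answer is then correct with probability at most $0.54$. A constant number of independent repetitions distinguishes the two cases. $\square$
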